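\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\inv}{inv}

\begin{document}
\title{A direct proof of the lexicographic shellability of the Bruhat-Chevalley order on fixed-point-free involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Can, Cherniavsky and Twelbeck
that the Bruhat-Chevalley order on fixed-point-free involutions is $EL$-shellable.
The earlier proofs rest on Incitti's analysis of the poset of all involutions.
Ours needs only the rank criterion for comparing two permutations.
The same argument shows that the dual poset is $EL$-shellable
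and that the order complex triangulates a ball.
\end{abstract}

\vspace{.5cm}

{\em MSC-2020: 06A07, 05E45, 05A05}

\section{Introduction and preliminaries}

A Borel subgroup of $\mathrm{SL}_{2n}$ has finitely many orbits on the symmetric space
$\mathrm{SL}_{2n}/\mathrm{Sp}_{2n}$. They are indexed by the set $F_{2n}$ of involutions in
the symmetric group $S_{2n}$ that have no fixed points. By Richardson and Springer
\cite[Example 10.4]{RS90}, containment of orbit closures is dual to the order that $F_{2n}$
inherits from the Bhruhat-Chevalley order $\leq$ on $S_{2n}$.
Throughout, $F_{2n}$ carries this inherited order.

Let $P$ be a finite graded poset with a minimum $\hat 0$ and a maximum $\hat 1$, and write
$x\lessdot y$ when $y$ covers $x$. An {\em $EL$-labeling} of $P$ assigns to each covering
relation an element of a totally ordered set, so that in every interval $[x,y]$ with $x<y$
\begin{enumerate}
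\item exactly one maximal chain has weakly increasing labels, read from $x$ to $y$;
\item the label sequence of this chain lexicographically precedes that of every other maximal chain.
\end{enumerate}
If such a labeling exists, $P$ is called {\em $EL$-shellable}. In that case the {\em order complex}
$\Delta(P)$, formed by the chains of $P-\{\hat 0,\hat 1\}$, is shellable \cite[Theorem 2.3]{Bjorner80}.

Edelman \cite{Edelman81} proved that the symmetric group is $EL$-shellable, and Incitti
\cite{Incitti04} did the same for its subposet $I_m$ of involutions in $S_m$.
Can, Cherniavsky and Twelbeck \cite{CCT} then proved the theorem for $F_{2n}$.
They restrict Incitti's labeling, reverse the order of the labels, and examine the possible
relative positions of two consecutive covering moves. They also use Hultman's theorem \cite{H}
that $F_{2n}$ is graded by the rank function of $I_{2n}$.

The simplest proof known to us is Hansson's \cite{Hansson}, which replaces that case analysis by
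a brief argument showing that decreasing chains of $I_{2n}$ with endpoints in $F_{2n}$ stay
in $F_{2n}$. It takes as input the main results of \cite{Incitti04}: the classification of the covering
relations of $I_m$ into six types, the gradedness of $I_m$, its $EL$-labeling, and the existence and
uniqueness of decreasing chains (Theorems 5.1, 5.2, 6.2 and 7.3 there).
See \cite{HU} for a discussion of this dependence and for an analogue in type $B$.

The proof given here uses none of these results. It rests on one observation.
For permutations $x<y$, a classical rule selects a transposition $t$ with $x\leq yt<y$.
If $x$ and $y$ are fixed-point-free involutions, then inverting gives $x\leq ty$, and
{\em the rule selects the same $t$ for the pair $x<ty$}. Hence $x\leq tyt<y$.
This produces all covering relations at once, together with the rank function and the labels.

Our labels turn out to be Incitti's, and the reversal of their order is taken from \cite{CCT}.
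Working downward along the decreasing chain, at the first position where its endpoints differ,
also goes back to \cite{Incitti04} and \cite{Hansson}. The new ingredients are the double use of the
classical rule in Lemma~\ref{L:twice} and the direct verification of the two axioms that it allows.

In Section~\ref{S:labeling} we define the labeling and describe the covering relations.
Section~\ref{S:main} contains the proof of the theorem, and Section~\ref{S:complex} treats the
order complex. Section~\ref{S:final} relates our notation to the earlier one.

Permutations are composed as functions, and $w(i)$ is called the {\em entry} of $w$ in
{\em position} $i$. Thus right multiplication by the transposition $(i\ j)$ exchanges the entries in
positions $i$ and $j$. The number of inversions of $w$ is $\inv(w)$.
For integers $a\leq b$, the symbols $[a,b]$ and $[a,b)$ denote intervals of integers.
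A set {\em avoids} an interval if it is disjoint from it.

\section{$EL$-labeling}
\label{S:labeling}

\subsection{A label for each comparable pair}

For $w\in S_m$ and $0\leq p,q\leq m$, let $r_w(p,q)=|\{i\leq p : w(i)\leq q\}|$.
The rank criterion \cite[Theorem 2.1.5]{BB} states that
\begin{equation}\label{E:rank}
x\leq y \iff r_x(p,q)\geq r_y(p,q)\ \text{ for all } p,q.
\end{equation}
In particular, $w\mapsto w^{-1}$ preserves the order.

Let $x<y$, and let $h$ be the first position in which they differ.
Evaluating \eqref{E:rank} at $(h,y(h))$ shows that $x(h)<y(h)$.
So the lexicographic order on one-line notations extends $\leq$, and consequently
\begin{equation}\label{E:lex}
\text{every } u\in[x,y] \text{ agrees with $x$ and $y$ before position $h$, and } x(h)\leq u(h)\leq y(h).
\end{equation}
Define
$$
\lambda(x,y)=(h,j),\qquad\text{where $j$ is the first position after $h$ with } y(j)\in[x(h),y(h)).
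$$
Such a position exists, because the entry $x(h)$ occurs in $y$ after position $h$. If we write
$$
E_{h,j}(w)=\{w(i): h<i<j\},
$$
then the minimality of $j$ says that $E_{h,j}(y)$ avoids $[x(h),y(h))$.
We denote the lexicographic order on pairs $(h,j)$ by $\preceq$.

The following lemma is classical. It is the upside-down form of the basic step in Edelman's
argument \cite{Edelman81}. We include the proof for completeness.

\begin{Lemma}\label{L:once}
Let $x<y$ in $S_m$, let $\lambda(x,y)=(h,j)$, and let $t=(h\ j)$.
Then $x\leq yt<y$ and $\inv(yt)=\inv(y)-1$.
\end{Lemma}

\begin{proof}
Put $a=x(h)$, $b=y(h)$ and $c=y(j)$, so that $a\leq c<b$.
No entry of $y$ standing between $b$ and $c$ has an intermediate value, so exchanging them
lowers $\inv$ by one. The exchange raises $r_y$ by one on the rectangle
$h\leq p<j$, $c\leq q<b$, and changes it nowhere else.
Thus $yt<y$, and it remains to show that $r_x>r_y$ on this rectangle.

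Let $(p,q)$ lie in it. In positions $h,\dots,p$, the permutation $x$ has an entry from $[a,q]$,
namely $a$, while $y$ has none. Before position $h$ the two agree. Therefore
$$
r_x(p,q)-r_x(p,a-1)>r_y(p,q)-r_y(p,a-1).
$$
Now add the inequality $r_x(p,a-1)\geq r_y(p,a-1)$.
\end{proof}

Iterating the lemma recovers the familiar fact that $x<y$ implies $\inv(x)<\inv(y)$.

\subsection{Covering transformations in $F_{2n}$}

\begin{Lemma}\label{L:twice}
Let $x<y$ in $F_{2n}$, let $\lambda(x,y)=(h,j)$ and $t=(h\ j)$, and put $v=tyt\in F_{2n}$. Then:
\begin{enumerate}
\item[(a)] $x\leq v<y$ and $\inv(v)=\inv(y)-2$.
\item[(b)] $v$ agrees with $y$ before position $h$, and
$$
v(h)=y(j),\qquad v(j)=y(h),\qquad E_{h,j}(v)=E_{h,j}(y).
$$
\item[(c)] If $u\in F_{2n}$ satisfies $x\leq u\leq y$ and $u(h)\leq v(h)$, then
$\lambda(u,y)=(h,j)$ and $u\leq v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Again put $a=x(h)$, $b=y(h)$ and $c=y(j)$. We have $a\neq h$, since $x$ has no fixed points.
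If $a<h$, then $y(a)=x(a)=h$, and so $y(h)=a$, which is false. Hence $h<a\leq c<b$.

We claim that $j\notin[c,b]$. Indeed, $j\neq c$ because $y$ has no fixed points, and
$j\neq b$ because $y(b)=h\neq c$. If $c<j<b$, then $c$ is a position between $h$ and $j$ whose
entry $y(c)=j$ lies in $[a,b)$, contrary to the choice of $j$.

Now $ty=y\cdot(c\ b)$ arises from $y$ by exchanging the entries in positions $c$ and $b$.
By the claim, these positions lie both strictly between $h$ and $j$, or both after $j$. So
\begin{equation}\label{E:same}
\text{$ty$ agrees with $y$ in positions $1,\dots,h$ and $j$, and } E_{h,j}(ty)=E_{h,j}(y).
\end{equation}
Since $v=(ty)t$, this proves (b).

Lemma~\ref{L:once} gives $x\leq yt<y$. Taking inverses, we get $x\leq ty<y$ and
$\inv(ty)=\inv(y)-1$. By \eqref{E:same}, we have $x\neq ty$ and $\lambda(x,ty)=(h,j)$.
A second application of Lemma~\ref{L:once}, to the pair $x<ty$, proves (a).

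In (c), it follows from \eqref{E:lex} that $u$ agrees with $y$ before position $h$, and that
$[u(h),y(h))$ is a subinterval of $[a,b)$. This subinterval contains $v(h)=y(j)$.
Thus $\lambda(u,y)=(h,j)$, and (a) applied to $u<y$ gives $u\leq v$.
\end{proof}

\begin{Corollary}\label{C:covers}
In Lemma~\ref{L:twice} we have $v\lessdot y$ and $\lambda(v,y)=\lambda(x,y)$.
Conversely, every covering relation $z\lessdot y$ of $F_{2n}$, with $\lambda(z,y)=(h,j)$, satisfies
$z=(h\ j)\,y\,(h\ j)$, so that part (b) applies to it.
The poset $F_{2n}$ has a minimum and a maximum, and it is graded by $(\inv-n)/2$.
\end{Corollary}

\begin{proof}
All elements of $F_{2n}$ have the same sign, so (a) shows that $v\lessdot y$.
The equality of labels is (c) with $u=v$. If $x\lessdot y$, then (a) forces $x=v$.
In particular, each covering relation changes $\inv$ by $2$.

The maximum is $2n\cdots 2\,1$, the largest element of $S_{2n}$.
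The minimum is $\hat 0=(1\ 2)(3\ 4)\cdots(2n-1\ \,2n)$, which has $n$ inversions.
Indeed, $r_{\hat 0}(p,q)$ has the largest possible value $\min(p,q)$ unless $p=q$ is odd.
In that case it equals $p-1$, and $r_w(p,p)$ is even for every $w\in F_{2n}$.
\end{proof}

\begin{Lemma}\label{L:descent}
Let $x<z\lessdot y$ in $F_{2n}$. Then $\lambda(x,z)\succeq\lambda(z,y)$ if and only if
$\lambda(x,y)=\lambda(z,y)$.
\end{Lemma}

\begin{proof}
Let $\lambda(z,y)=(h,j)$. If $x$ and $z$ differ before position $h$, then so do $x$ and $y$, and
both conditions fail. Otherwise $x(h)\leq z(h)=y(j)<y(h)$. Let $E=E_{h,j}(z)=E_{h,j}(y)$.
The first condition says that $E$ avoids $[x(h),z(h))$; when this interval is empty, the condition holds
because $x$ and $z$ first differ after position $h$.
The second says that $E$ avoids $[x(h),y(h))$.
These are equivalent, since $E$ avoids $[z(h),y(h))$.
\end{proof}

\section{Main Theorem}
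\label{S:main}

\begin{Theorem}[\cite{CCT}]\label{T:main}
The poset $F_{2n}$ is $EL$-shellable. An $EL$-labeling is obtained by giving each covering relation
$z\lessdot y$ the label $\lambda(z,y)$ and ordering the labels by the reverse of $\preceq$.
\end{Theorem}

\begin{proof}
Fix $x<y$ in $F_{2n}$. Call a chain $x=x_0\lessdot x_1\lessdot\cdots\lessdot x_k=y$ {\em decreasing}
if its labels weakly decrease with respect to $\preceq$. We must show that there is exactly one such
chain, and that its label sequence is the lexicographically largest.

\medskip
{\em Existence and uniqueness.}
A chain is decreasing if and only if
\begin{equation}\label{E:chain}
\lambda(x_{i-1},x_i)=\lambda(x,x_i)\qquad\text{for } i=1,\dots,k.
\end{equation}
Indeed, the equality for $i=1$ is trivial. If it holds for some $i<k$, then
Lemma~\ref{L:descent}, applied to $x<x_i\lessdot x_{i+1}$, says that it holds for $i+1$ exactly when
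$\lambda(x_{i-1},x_i)\succeq\lambda(x_i,x_{i+1})$.

By Corollary~\ref{C:covers}, condition \eqref{E:chain} says that $x_{i-1}$ is the element $v$ that
Lemma~\ref{L:twice} attaches to the pair $x<x_i$. Starting from $y$, this recursion stays in $[x,y]$ and
descends by covering relations until it reaches $x$. So it defines exactly one chain.

\medskip
{\em Lexicographic maximality.}
Let $x_0\lessdot\cdots\lessdot x_k$ be the decreasing chain. Its part from $x_i$ to $y$ is the decreasing
chain of $[x_i,y]$. Passing to the element at which another maximal chain first branches off,
we therefore need only prove that
$$
\lambda(x,u)\prec\lambda(x,x_1)\qquad\text{whenever } x\lessdot u\leq y \text{ and } u\neq x_1.
$$
Let $s$ be the least index with $u\leq x_s$, so that $s\geq 2$. Let $h$ be the first position in which
$x$ and $x_s$ differ. By \eqref{E:lex}, all elements of $[x,x_s]$ agree before position $h$.
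Since $u\not\leq x_{s-1}$, Lemma~\ref{L:twice}(c) for the pair $x<x_s$ gives $x_{s-1}(h)<u(h)$. Hence
$$
x(h)\leq x_1(h)\leq x_{s-1}(h)<u(h),
$$
and $\lambda(x,u)=(h,p)$ for some $p$.

If $x_1(h)=x(h)$, then the first coordinate of $\lambda(x,x_1)$ exceeds $h$, and we are done.
Otherwise $\lambda(x,x_1)=(h,q)$ for some $q$, and we apply Lemma~\ref{L:twice}(b) to both covering
relations. The entry $x(q)=x_1(h)$ lies in $[x(h),u(h))$. This interval contains neither
$x(p)=u(h)$ nor any element of $E_{h,p}(x)=E_{h,p}(u)$. Thus $q>p$, as required.
\end{proof}

\begin{Example}\rm
In one-line notation, the decreasing chain from $\hat 0$ to $\hat 1$ in $F_6$ is
$$
214365\overset{(3,6)}{\lessdot}215634\overset{(3,4)}{\lessdot}216543\overset{(1,6)}{\lessdot}
361542\overset{(1,5)}{\lessdot}465132\overset{(1,3)}{\lessdot}564312\overset{(1,2)}{\lessdot}654321.
$$
It is computed from right to left. For instance, the first entry of $465132$ that lies in $[2,4)$ is in
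position $5$, so the next element down is the conjugate of $465132$ by $(1\ 5)$.
\end{Example}

The inclusion poset of orbit closures is the dual of $F_{2n}$, and the same labels serve for it.

\begin{Corollary}
With the labels ordered by $\preceq$, the map $\lambda$ is an $EL$-labeling of the dual of $F_{2n}$.
\end{Corollary}

\begin{proof}
Read from the top, the decreasing chain of $[x,y]$ is the only maximal chain with weakly increasing labels.
Let $\lambda(x,y)=(h,j)$ and $x\leq z\lessdot y$. By \eqref{E:lex}, $z$ agrees with $y$ before position $h$,
and $[z(h),y(h))\subseteq[x(h),y(h))$. Hence $\lambda(z,y)\succeq\lambda(x,y)=\lambda(x_{k-1},y)$.
By Corollary~\ref{C:covers}, equality holds only for $z=x_{k-1}$.
Now repeat the argument in $[x,x_{k-1}]$.
\end{proof}

\section{The order complex of $F_{2n}$}
\label{S:complex}

The topological consequence drawn in \cite{CCT} can also be obtained without reference to $I_{2n}$.
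As there, we use the criterion of Danaraj and Klee \cite{DK74}: a pure shellable complex triangulates a ball
if every face of codimension one lies in at most two facets, and some such face lies in only one.

\begin{Theorem}[\cite{CCT}]
For $n\geq 2$, the complex $\Delta(F_{2n})$ triangulates a ball of dimension $n(n-1)-2$.
\end{Theorem}

\begin{proof}
The complex is shellable by Theorem~\ref{T:main}. It is pure of the stated dimension because $\hat 1$ has rank
$\bigl(\binom{2n}{2}-n\bigr)/2=n(n-1)$. It remains to show that each interval of length two has at most two
middle elements, and that some such interval has only one.

Let $[x,y]$ have length two, and let $h$ be the first position in which $x$ and $y$ differ.
Suppose that $u$ is a middle element not on the decreasing chain. Then $\lambda(x,u)\prec\lambda(u,y)$, so
$\lambda(x,u)=(h,p)$ for some $p$, by \eqref{E:lex}. The set $E=E_{h,p}(x)=E_{h,p}(u)$ avoids $[x(h),u(h)]$.
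If $u(h)<y(h)$, then $\lambda(u,y)=(h,q)$ with $q>p$, so $E\subseteq E_{h,q}(u)=E_{h,q}(y)$ also avoids
$[u(h),y(h)]$. In either case $E$ avoids $[x(h),y(h)]$, while $x(p)=u(h)$ lies in this interval.
Thus $p$ is the first position after $h$ in which $x$ has an entry from $[x(h),y(h)]$.
This determines $u=(h\ p)\,x\,(h\ p)$.

Finally, exactly three elements of $F_{2n}$ agree with $\hat 0$ in the first $2n-4$ positions.
Their last four entries have the patterns $2143$, $3412$ and $4321$, so their ranks are $0$, $1$ and $2$.
By \eqref{E:lex}, the interval from the first to the third contains no further element.
\end{proof}

\section{Final Remarks}
\label{S:final}

The proof of Lemma~\ref{L:twice} leaves two possibilities for a covering relation $v\lessdot y$ with
label $(h,j)$, namely $h<j<v(h)<v(j)$ and $h<v(h)<v(j)<j$. In the terminology of \cite{Incitti04}, the
pair $(h,j)$ is a non-crossing $ee$-rise of $v$ in the first case and an $ed$-rise in the second.
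So $\lambda$ is the labeling used in \cite{CCT} and \cite{Hansson}.
The two kinds of move never have to be separated, because the argument uses only the property
\eqref{E:same} that they share.

The auxiliary facts obtained along the way were already known. See \cite{H} for the gradedness of $F_{2n}$,
\cite{Bertiger} for the description of its covering relations by conjugation, and \cite{AH} for the sizes of its
intervals of length two. A different proof that $\Delta(F_{2n})$ is a ball, which does not go through
shellability, follows from \cite{AHH}.

\end{document}
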